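\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
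\newcommand{\cX}{\mathcal X}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\jp}{\langle p\rangle}

\begin{document}
\title{Invariant manifolds for singular SPDEs from short-time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H17, 60L30, 37H15, 37L55}
\keywords{singular SPDEs, invariant manifolds, regularity structures,
Lyapunov exponents}

\begin{abstract}
We give a short proof of Ghani Varzaneh's theorem that the generalised
parabolic Anderson model has local stable, unstable and center manifolds at
every stationary point. The equation is estimated only on short time
intervals, and a union bound shows that the number of intervals needed along
the stationary solution is integrable. A single contraction on a space of
sequences then produces all three manifolds. Neither a priori bounds nor
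global well-posedness are used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the dynamics near a stationary solution of
\begin{equation}\label{spde}
(\partial_t-\Delta)u=\mu u+\Sigma(u)\xi,\qquad u(0,\cdot)\in C(\T^d).
\end{equation}
The Gaussian noise $\xi$ is white in time and has parabolic regularity
$-1-\kappa$, with $0<\kappa<\frac13$. The equation is understood through
regularity structures \cite{Hai14}. Ghani Varzaneh \cite{GV26} proved that its
stationary points have local stable, unstable and center manifolds. Our aim is
a simpler proof of that theorem.

\medskip
\noindent\textbf{Motivation and main idea.}
Invariant manifold theory for random systems, as developed in
\cite{Rue82,Man83,LL10}, needs a $C^{1,\nu}$ bound on the time-one map with an
integrable logarithm. In \cite{GV26} this bound is obtained in a space of
modelled distributions over the whole unit interval. That requires a patching
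lemma for the weighted norms, an a priori estimate in those norms, a Gr\"onwall
inequality, estimates for the linearized equation, and the global bounds of
\cite{CFW26,ES26}. The manifolds then come from the abstract theorems of
\cite{GVR23,GVR25}. The later paper \cite{BGV26} builds on the same framework.

We compose solution maps instead of patching modelled distributions. If the
model and the initial condition have size at most $m$, then up to time
$cm^{-9}$ the solution map has $C^{1,\nu}$ bounds that do not depend on $m$. By
the chain rule, $N$ such steps cost a factor $e^{CN}$. So it suffices to show
that $\E N<\infty$. We only have to follow the stationary solution, and its law
is the same at every grid point. A union bound therefore controls $N$, and no
estimate on general solutions is needed.

\medskip
\noindent\textbf{Main contributions.}
Informally, we prove the following.

\begin{theorem*}
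Let $\Sigma\in C^3_b$ and $\mu\in\R$, and let $Y$ be a stationary point of
\eqref{spde} with moments of all orders. Then $Y$ has a local stable manifold.
It has a local unstable manifold if some Lyapunov exponent is positive, and a
local center manifold if some Lyapunov exponent is zero.
\end{theorem*}

The precise statements are Theorems~\ref{stable}, \ref{unstable}
and~\ref{center}. They contain the three manifold theorems of
\cite[Section~4]{GV26}, which also assume $\mu\le0$, a H\"older continuous
third derivative of $\Sigma$, and global well-posedness. We quote two
substantial inputs, both also used in \cite{GV26}: Hairer's local theory,
including his convergence criterion for Gaussian models, and the multiplicative
ergodic theorem. The manifolds themselves are constructed here.

The individual tools are not new. Counting short steps is familiar from rough
differential equations \cite{CLL13}. It underlies the Gr\"onwall inequality of
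\cite{GV26}, and \cite{ES26} iterates a short-time fixed point to bound the
supremum norm. Dilating the driver is a standard rough path device. The
contraction in Section~\ref{main} is the Lyapunov--Perron method in sequence
spaces, see \cite{Irw70,VvG87}, and \cite{LL10,CDLS10,BV20,BV24} for random
systems. Lemma~\ref{temp} is a classical observation associated with Ma\~n\'e
and Tanny. Our contribution is the reduction in Lemma~\ref{short} and
Proposition~\ref{key}, together with an arrangement of these tools that treats
the three manifolds at once.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{pre} recalls the local solution theory, and Section~\ref{gpam}
proves the short-time estimate. Section~\ref{prob} extends it to times of order
one. Section~\ref{main} constructs the manifolds and deduces stability. The
appendix checks that the Gaussian model exists.

\section{Preliminaries}\label{pre}

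\subsection{Notations}
\begin{itemize}
\item $E=C(\T^d)$ carries the supremum norm $\|\cdot\|$, where
$\T^d=(\R/2\pi\Z)^d$. For $z=(t,x)$ and $w=(s,y)$ we put
$|z-w|=\max\{|t-s|^{1/2},|x-y|\}$. Test functions $\phi$ are supported in the
unit ball and have $C^2$ norm at most one, and
$\phi^\lambda_z(w)=\lambda^{-d-2}\phi((s-t)/\lambda^2,(y-x)/\lambda)$.

\item We fix $0<\kappa<\frac13$ and $1+\kappa<\gamma<2-2\kappa$, and set
\[
\alpha=1-\kappa,\qquad \nu=2-\gamma/\alpha\in(0,1).
\]
The symbols $\Xi$, $\Xi\cI(\Xi)$, $X_i\Xi$, $\one$, $\cI(\Xi)$, $X_i$ have
homogeneities $|\tau|=-1-\kappa$, $-2\kappa$, $-\kappa$, $0$, $\alpha$, $1$.

\item $\mathsf K$ is the compactly supported truncation of the heat kernel used
in \cite{Hai14}. For $\eta\in C(\R\times\T^d)$ and $c\in\R$, the model
$\mathbf M(\eta,c)$ has $\zeta=\mathsf K*\eta$ and
\[
\Pi_z\Xi=\eta,\quad \Pi_z(X_i\Xi)=(\Pi_zX_i)\eta,\quad
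\Pi_z\cI(\Xi)=\zeta-\zeta(z),\quad
\Pi_z(\Xi\cI(\Xi))=(\zeta-\zeta(z))\eta-c .
\]
The closure of these models in the model topology is a Polish space $\Omega$.
Time translations $\theta_t$ act continuously on it. Every $\omega\in\Omega$
has its function $\zeta=\mathsf K*\Pi_z\Xi$, and
\[
\Gamma_{zw}\cI(\Xi)=\cI(\Xi)+(\zeta(z)-\zeta(w))\one,\qquad
\Gamma_{zw}X_i=X_i+(x_i-y_i)\one .
\]

\item For an interval $J$, let $[\omega]_J$ be the least constant such that
\[
|\langle\Pi_z\tau,\phi^\lambda_z\rangle|\le[\omega]_J\lambda^{|\tau|},\qquad
|\zeta(z)-\zeta(w)|\le[\omega]_J|z-w|^\alpha
\]
for all symbols $\tau$ containing $\Xi$, all $z,w\in J\times\R^d$, all
$\lambda\le1$ and all test functions.

\item For $T\le1$, $\cD_T$ is Hairer's space $\cD^{\gamma,0}$ of spatially
periodic functions $\cU$ on $(0,T]\times\R^d$ with values in the span of
$\one,\cI(\Xi),X_i$. Write $\cU_\tau$ for the coefficients,
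$\ell=\min\{t,s\}^{1/2}$, and $\delta\cU=\cU(z)-\Gamma_{zw}\cU(w)$. The norm
$\tn{\cU}$ is the least constant such that
\begin{equation}\label{norm}
|\cU_\tau(z)|\le\tn{\cU}\,t^{-|\tau|/2},\qquad
|(\delta\cU)_\tau|\le\tn{\cU}\,\ell^{-|\tau|}\varrho^{\gamma-|\tau|}
\quad\text{if }\varrho:=|z-w|/\ell\le1 .
\end{equation}
With $u=\cU_\one$ and $v=\cV_\one$, composition and product are
\[
F(\cU)=F(u)\one+F'(u)(\cU-u\one),\qquad \cU\star\cV=u\cV+v\cU-uv\one .
\]
\end{itemize}

\subsection{Ingredients}
Let $\mathcal Eu=e^{t\Delta}u\,\one+\nabla e^{t\Delta}u\cdot X$. Let $\cP$ be
the lift to modelled distributions of convolution with the heat kernel from
time zero. Equation \eqref{spde} with initial condition $u$ means
\begin{equation}\label{fp}
\cU=\mathcal Eu+\cP\bigl(\Sigma(\cU)\Xi+\mu\,\cU\bigr).
\end{equation}
We use two facts from \cite{Hai14}.

\begin{itemize}
\item \emph{Schauder estimate} \cite[Proposition~6.16, Theorem~7.1,
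Lemma~7.3]{Hai14}. There are $L_0,C_0\ge1$ such that, if
$[\omega]_{[-L_0,L_0]}\le1$ and $T\le1$, then
\begin{equation}\label{schauder}
\tn{\cP(\cU\Xi)}+\tn{\cP\cU}\le C_0T^{1/3}\tn{\cU},\qquad
\tn{\mathcal Eu}\le C_0\|u\| .
\end{equation}
To match the cited statements, regard $\cU\Xi$ and $\cU_\one\one$ as elements
of $\cD^{\gamma-1-\kappa,-1-\kappa}$. Convolution raises the second exponent to
$1-\kappa>\frac23$, and giving up $\frac23$ of it produces $T^{1/3}$. The bound
on $\mathcal Eu$ is the usual heat kernel estimate.

\item \emph{Local flow} \cite[Theorem~7.8, Section~7.3]{Hai14}. Local solutions
of \eqref{fp} are unique, depend continuously on $(\omega,u)$, and can be
restarted. Gluing them defines $\varphi^t_\omega(u)=\cU_\one(t,\cdot)\in E$ up
to a maximal time, and
\[
\varphi^{t+s}_\omega(u)=\varphi^t_{\theta_s\omega}(\varphi^s_\omega(u))
\]
whenever either side is defined. Any condition below that mentions
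$\varphi^t_\omega(u)$ includes the requirement that it be defined.
\end{itemize}

\section{Generalised parabolic Anderson model}\label{gpam}

This section is deterministic, and $\Sigma\in C^3_b$ and $\mu\in\R$ throughout.
We first differentiate the nonlinearity. Only a bound on $F(\cU)$ has to be
checked by hand, because the bounds on differences follow by interpolation.

\begin{lemma}\label{comp}
Let $[\omega]_{[0,1]}\le1$ and $R\ge1$. The map $\cU\mapsto\Sigma(\cU)$ is
$C^1$ on $\cD_T$. On the ball $\tn{\cU}\le R$, this map, its derivative and the
$\nu$-H\"older seminorm of its derivative are bounded by
$CR^2\|\Sigma\|_{C^3_b}$, with $C$ independent of $\omega$, $T$ and $R$.
\end{lemma}

\begin{proof}
Let $u=\cU_\one$. For $\varrho\le1$, \eqref{norm} and the formula for $\Gamma$
give
\begin{equation}\label{holder}
|u(z)-u(w)|\lesssim\tn{\cU}\,\varrho^\alpha .
\end{equation}
For $F\in C^{2-\nu}_b$, the definition of $F(\cU)$ gives
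\begin{align*}
\delta F(\cU)={}&\bigl[F(u(z))-F(u(w))-F'(u(w))(u(z)-u(w))\bigr]\one\\
&+\bigl[F'(u(z))-F'(u(w))\bigr](\cU(z)-u(z)\one)+F'(u(w))\,\delta\cU .
\end{align*}
By \eqref{holder}, the two brackets are of order
$\varrho^{(2-\nu)\alpha}=\varrho^\gamma$ and
$\varrho^{(1-\nu)\alpha}=\varrho^{\gamma-\alpha}$. The second one multiplies
only symbols with $|\tau|\ge\alpha$. Hence
\begin{equation}\label{F}
\tn{F(\cU)}\lesssim\|F\|_{C^{2-\nu}_b}(1+\tn{\cU})^2 .
\end{equation}
Taking $F(x)=x^2$ on $[-2,2]$ and polarising, we get
$\tn{\cU\star\cV}\lesssim\tn{\cU}\,\tn{\cV}$. For $F\in C^2$ we also have,
coefficient by coefficient,
\begin{equation}\label{taylor}
F(\cV)-F(\cU)=\int_0^1F'(\cU+s(\cV-\cU))\star(\cV-\cU)\,ds .
\end{equation}

We may assume $\|\Sigma\|_{C^3_b}\le1$. Let $F=\Sigma'\in C^2_b$, and let
$F_\epsilon$ be its mollification at scale $\epsilon\le1$. Then
$\|F-F_\epsilon\|_{C_b^{2-\nu}}\lesssim\epsilon^\nu$ and
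$\|F_\epsilon'\|_{C_b^{2-\nu}}\lesssim\epsilon^{\nu-1}$. Apply \eqref{F} to
$F-F_\epsilon$, and \eqref{taylor} and \eqref{F} to $F_\epsilon$. On the ball
of radius $R$ this gives
\[
\tn{\Sigma'(\cV)-\Sigma'(\cU)}\lesssim
R^2\bigl(\epsilon^\nu+\epsilon^{\nu-1}\tn{\cV-\cU}\bigr).
\]
If $\tn{\cV-\cU}\le1$, choose $\epsilon=\tn{\cV-\cU}$ to get the bound
$R^2\tn{\cV-\cU}^\nu$. Otherwise that bound follows from \eqref{F}. Now
\eqref{taylor} with $F=\Sigma$ shows that the derivative at $\cU$ is
$\Sigma'(\cU)\star(\cdot)$, and all three bounds follow.
\end{proof}

\begin{lemma}\label{short}
There are constants $c\in(0,1]$ and $B\ge2$ with the following property. If
$m\ge1$, $[\omega]_{[-L_0,L_0]}\le m$ and $0\le t\le cm^{-9}$, then
$\varphi^t_\omega$ is defined and $C^1$ on $\{\|u\|<2m\}$, and on this ball
\[
\|D\varphi^t_\omega(u)\|\le B,\qquad
\|D\varphi^t_\omega(u)-D\varphi^t_\omega(u')\|\le B\|u-u'\|^\nu .
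\]
For $t>0$ the operator $D\varphi^t_\omega(u)$ is compact. The constants depend
on $\Sigma$ only through an upper bound for $\|\Sigma\|_{C^3_b}$.
\end{lemma}

\begin{proof}
We move the size of the model into the nonlinearity. Divide $\Pi_z\tau$ by
$m^n$ for each symbol $\tau$ with $n$ occurrences of $\Xi$, and multiply the
coefficient of $\tau$ in every modelled distribution by $m^n$. This leaves
reconstructions unchanged and commutes with $\cP$. It turns \eqref{fp} into
\[
\cU=\mathcal Eu+\cN(\cU),\qquad
\cN(\cU)=\cP\bigl(m\Sigma(\cU)\Xi+\mu\,\cU\bigr),
\]
for a model of size at most one, and it does not change $\cU_\one$.

Let $T=cm^{-9}$ and $R=3C_0m$. By \eqref{schauder} and Lemma~\ref{comp}, the
map $\cN$, its derivative and the $\nu$-H\"older seminorm of its derivative are
at most $Cm^3T^{1/3}=Cc^{1/3}$ on the ball $\tn{\cU}\le R$. Choose $c$ so that
this is at most $\frac12$. For $\|u\|<2m$, the map $\mathcal Eu+\cN$ is then a
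contraction of the ball into its interior. By the implicit function theorem its
fixed point is $C^1$ in $u$, with
\begin{equation}\label{deriv}
D_u\cU=(\Id-D\cN(\cU))^{-1}\mathcal E .
\end{equation}
This has norm at most $2C_0$. By the resolvent identity, its $\nu$-H\"older
seminorm is at most $4\cdot\frac12(2C_0)^\nu C_0\le4C_0^2=:B$. Finally, for
$t>0$ the evaluation $\cU\mapsto\cU_\one(t,\cdot)$ has norm at most one from
$\cD_T$ to $E$. By \eqref{holder} it is bounded into $C^\alpha(\T^d)$, so it is
compact.
\end{proof}

\section{Probabilistic preparations}\label{prob}

\subsection{The noise and its ergodicity}
We take the noise of \cite{GV26}.

\begin{assumption}\label{noise}
The centred Gaussian field $\xi$ on $\R\times\T^d$ satisfies
$\E\,\xi(f)^2=\int\|\mathsf Q^{1/2}f(t,\cdot)\|_{L^2}^2\,dt$. Here $\mathsf Q$
is a Fourier multiplier whose symbol obeys
$0\le q_k=q_{-k}\lesssim(1+|k|^2)^{-\beta}$, with $0<\beta<\frac d2$ and
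$\beta>\frac d2-\kappa$.
\end{assumption}

Let $\chi$ be a smooth even probability density supported in the unit ball, and
put $\chi^\epsilon=\chi^\epsilon_0$. Define
\[
\xi^\epsilon=\chi^\epsilon*\xi,\qquad
C_\epsilon=\E[\xi^\epsilon(0)(\mathsf K*\xi^\epsilon)(0)],\qquad
Z^\epsilon=\mathbf M(\xi^\epsilon,C_\epsilon).
\]
Appendix~\ref{app} verifies that $Z^\epsilon$ converges in probability to a
model $Z$, and that $[Z]_J$ has all moments for every bounded $J$. From now on
$\P$ is the law of $Z$ on $\Omega$.

\begin{lemma}\label{erg}
For $t\ne0$, the map $\theta_t$ preserves $\P$ and is ergodic.
\end{lemma}

\begin{proof}
The law of $Z^\epsilon$ is invariant, hence so is that of $Z$. Let
$\mathcal F_n$ be generated by the functions $\langle\Pi_z\tau,f\rangle$ with
$z$ and the support of $f$ in $[-n,n]\times\R^d$. Countably many such
continuous functions separate the points of $\Omega$, so
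$\bigcup_n\mathcal F_n$ generates the Borel sets. For $Z^\epsilon$, and hence
for $Z$, the functions generating $\mathcal F_n$ depend only on the noise
during $[-n-2,n+2]$. Since $\xi$ is white in time, $\mathcal F_n$ and
$\theta_s^{-1}\mathcal F_n$ are independent for $|s|>2n+4$. So $\theta_t$ is
mixing.
\end{proof}

\subsection{Counting steps along a stationary solution}

\begin{assumption}\label{stat}
$Y:\Omega\to E$ is a \emph{stationary point}: it is measurable, $\|Y\|$ has all
moments, and $\varphi^t_\omega(Y_\omega)=Y_{\theta_t\omega}$ for all $t\ge0$
and $\omega$.
\end{assumption}

\begin{proposition}\label{key}
For every $T>0$ there is a random variable $M\ge1$ with $\E\log M<\infty$ such
that, almost surely, the following holds for all $t\in[0,T]$. The map
$\varphi^t_\omega$ is defined and $C^1$ on $\{\|u-Y_\omega\|<1/M(\omega)\}$,
and on this ball
\[
\|D\varphi^t_\omega(u)\|\le M(\omega),\qquad
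\|D\varphi^t_\omega(u)-D\varphi^t_\omega(u')\|\le M(\omega)\|u-u'\|^\nu .
\]
Moreover, $\psi^t_\omega:=D\varphi^t_\omega(Y_\omega)$ is compact for $t>0$.
\end{proposition}

\begin{proof}
For an integer $m\ge1$ let $N_m=\lceil Tm^9/c\rceil$. Call $m$ \emph{good} for
$\omega$ if
\[
[\omega]_{[-L_0,T+L_0]}\le m\qquad\text{and}\qquad
\|Y_{\theta_{jT/N_m}\omega}\|\le m\quad\text{for }0\le j<N_m .
\]
By invariance of $\P$ and a union bound, for every $p$,
\[
\P(m\text{ is not good})\le\P\bigl([\omega]_{[-L_0,T+L_0]}>m\bigr)
+N_m\,\P(\|Y\|>m)=O(m^{-p}).
\]
So the least good integer $m(\omega)$ has all moments, and $N=N_{m(\omega)}$ is
integrable.

Cut $[0,t]$ at the times $jT/N$. This writes $\varphi^t_\omega$ as a
composition of at most $N$ maps. Lemma~\ref{short} applies to the $j$th of them
on the unit ball around $Y_{\theta_{jT/N}\omega}$. If
$\|u-Y_\omega\|<B^{-N}$, then by induction the $j$th iterate of $u$ is within
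$B^{j-N}$ of that centre, so the composition is defined. By the chain rule its
derivative is at most $B^N$. The $\nu$-H\"older seminorm of the derivative is
at most $\sum_{j<N}B^NB^{j\nu}\le B^{3N}$. Take $M=B^{3N}$. Compactness is
inherited from the first factor.
\end{proof}

By the chain rule $\psi$ is a linear cocycle. It is strongly measurable, being
a pointwise limit of difference quotients.

\subsection{Tempered random variables}
Fix a time step $t_0>0$ and write $\theta=\theta_{t_0}$. A random variable
$K>0$ is \emph{tempered} if $n^{-1}\log K(\theta^n\omega)\to0$ almost surely as
$n\to\pm\infty$. Sums, products, powers, minima and shifts of tempered
variables are tempered.

\begin{lemma}\label{temp}
If $K>0$ is a finite random variable and $(\log K-\log K\circ\theta)^+$ is
integrable, then $K$ is tempered.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $n^{-1}(\log K-\log K\circ\theta^n)$ converges almost
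surely in $[-\infty,\infty)$, both as $n\to\infty$ and as $n\to-\infty$. It
tends to zero in probability, so the limit is zero.
\end{proof}

In particular $M$ is tempered. If $K$ is tempered and $\epsilon>0$, then
\begin{equation}\label{env}
K^{[\epsilon]}:=\sup_{k\in\Z}e^{-\epsilon|k|}K\circ\theta^k
\quad\text{is finite, and}\quad
K^{[\epsilon]}\circ\theta^n\le e^{\epsilon|n|}K^{[\epsilon]} .
\end{equation}
So $K^{[\epsilon]}$ is tempered as well.

\section{Main results}\label{main}

Assumptions~\ref{noise} and~\ref{stat} are in force, with $\Sigma\in C^3_b$ and
$\mu\in\R$. All statements hold on a $\theta$-invariant set of full measure. We
state the manifold theorems for any $t_0>0$ and write the proofs for $t_0=1$.
For another step, multiply every rate by $t_0$; see Remark~\ref{step}.

Let $M$ be given by Proposition~\ref{key} with $T=t_0$, and put
$A_\omega=\psi^{t_0}_\omega$ and
\[
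f_\omega(x)=\varphi^{t_0}_\omega(Y_\omega+x)-Y_{\theta\omega}
=A_\omega x+g_\omega(x).
\]
Then $\|A\|\le M$, $g(0)=0$ and $Dg(0)=0$, and
\begin{equation}\label{g}
\|Dg(x)-Dg(x')\|\le M\|x-x'\|^\nu\qquad\text{for }\|x\|,\|x'\|<1/M .
\end{equation}
For random objects such as $A$, $g$ and $M$, a subscript $n$ denotes evaluation
at $\theta^n\omega$.

\subsection{Multiplicative ergodic theorem}
By Lemma~\ref{erg} and Proposition~\ref{key}, the following applies to $A$.

\begin{theorem}[{\cite[Theorem~A]{GTQ14}, \cite[Theorem~1.21]{GVR23}}]
\label{met}
Let $\theta$ be an invertible ergodic measure-preserving map of a standard
probability space. Let $A_\omega$ be a strongly measurable family of compact
operators on a separable Banach space $E$, with $\E\log^+\|A\|<\infty$. Then
there is a set $\Lambda\subset\R$ of Lyapunov exponents, with finitely many
points in each $[a,\infty)$, such that almost surely the following holds.
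\begin{enumerate}
\item For $\lambda\in\Lambda$ there are nonzero finite-dimensional spaces
$O^\lambda_\omega$, and $A_\omega$ maps $O^\lambda_\omega$ bijectively onto
$O^\lambda_{\theta\omega}$. For $0\ne v\in O^\lambda_\omega$ one has
$n^{-1}\log\|A^n_\omega v\|\to\lambda$ as $n\to\pm\infty$. Here $A^n_\omega$ is
the cocycle generated by $A$, with inverses taken along $O^\lambda$ for $n<0$.
\item For each $a\in\R$ there is a measurable splitting
$E=F^a_\omega\oplus H^a_\omega$ into the closed subspaces
\[
F^a_\omega=\Bigl\{v:\limsup_{n\to\infty}\tfrac1n\log\|A^n_\omega v\|\le a
\Bigr\},\qquad H^a_\omega=\bigoplus_{\lambda>a}O^\lambda_\omega .
\]
\end{enumerate}
\end{theorem}

The splitting is invariant and does not change as $a$ moves in a gap of
$\Lambda$. Let $\lambda^-$ be the largest negative exponent and $\lambda^+$ the
smallest positive one, with values $-\infty$ and $+\infty$ if there is none.
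For small $a>0$ set
\[
E^s=F^{-a},\qquad E^c=H^{-a}\cap F^a,\qquad E^u=H^a,\qquad
\text{so that }E=E^s\oplus E^c\oplus E^u .
\]
Let $Q^a$ be the projection onto $F^a$ along $H^a$. The Green function is
\[
G^a_\omega(n)=A^n_\omega Q^a_\omega\quad(n\ge0),\qquad
G^a_\omega(n)=-A^n_\omega(\Id-Q^a_\omega)\quad(n<0).
\]
It is strongly measurable, and invariance of the splitting gives
\begin{equation}\label{green}
G^a_0(n)-A_{n-1}G^a_0(n-1)=1_{n=0}\,\Id=G^a_0(n)-G^a_1(n-1)A_0 .
\end{equation}

\begin{lemma}\label{dich}
For $a\notin\Lambda$ there are $\delta>0$ and a tempered $K\ge1$ such that
\[
\|G^a_\omega(n)\|\le K(\omega)e^{an-\delta|n|},\qquad n\in\Z .
\]
If $v_{n+1}=A_nv_n$ for $n<0$ and $\sup_{n\le0}e^{-an}\|v_n\|<\infty$, then
$v_n\in H^a_n$ for all $n\le0$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $[a-2\delta,a+2\delta]$ misses $\Lambda$. By
Theorem~\ref{met} and the uniform boundedness principle,
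$K=1+\sup_ne^{-an+\delta|n|}\|G^a(n)\|$ is finite. The second identity in
\eqref{green} gives $K\le CM\cdot K\circ\theta$, so $K$ is tempered by
Lemma~\ref{temp}. For the last claim, $Q^a_nv_n=G^a_k(n-k)v_k$ for $k\le n$.
The right side is $O(K_ke^{-\delta|k|})$, which tends to zero as
$k\to-\infty$.
\end{proof}

\begin{remark}\label{step}
Filling in an orbit of $A$ between the times $n$ and $n+1$ costs only the
tempered factor $M_n$. So $\Lambda$ is the set of finite values of
$\limsup_{t\to\infty}t^{-1}\log\|\psi^t_\omega v\|$. By Lemma~\ref{dich}, for
$a\notin\Lambda$ the spaces $F^a$ and $H^a$ consist of the values at time zero
of the forward, respectively backward, $\psi$-orbits that are $O(e^{at})$.
These descriptions do not involve the step. Thus $\lambda^\pm$, $E^s$, $E^c$
and $E^u$ are those of the continuous-time cocycle, for every $t_0$.
\end{remark}

\subsection{Invariant manifolds}
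We treat three cases $\bullet\in\{s,u,c\}$ together. Each has a set of times
$I$ and a range of admissible rates $b$:
\[
\begin{array}{lll}
\bullet=s:&I=\N_0,&0<b<-\lambda^-,\\
\bullet=u:&I=-\N_0,&0<b<\lambda^+,\\
\bullet=c:&I=\Z,&0<-b<\min\{\lambda^+,-\lambda^-\}.
\end{array}
\]
Let $\cX_b$ be the Banach space of sequences $(x_n)_{n\in I}$ in $E$ with
$\|x\|_b=\sup_ne^{b|n|}\|x_n\|<\infty$. Let $\pi$ be the projection onto
$E^\bullet_\omega$ along the other two spaces. For $v\in E^\bullet_\omega$, and
for sequences $h$ indexed by the $k$ with $k,k+1\in I$, put
\[
(Lv)_n=A^n_\omega v,\qquad (\cG h)_n=\sum_k\cG_{nk}h_k,\qquad
\cG_{nk}=\begin{cases}G^{-b}_{k+1}(n-k-1),&k\ge0,\\[2pt]
G^{b}_{k+1}(n-k-1),&k<0.\end{cases}
\]
In each case $\pi$, $L$ and $\cG$ are the same for all admissible $b$.

\begin{lemma}\label{lin}
For each admissible $b$ there are a tempered $K\ge1$ and weights $p_j>0$ with
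$\sum_{j\in\Z}p_j=1$ such that $\|\pi\|\le K$, $\|Lv\|_b\le K\|v\|$ and
\begin{equation}\label{kernel}
\|\cG_{nk}\|\le K_k\,p_{n-k}\,e^{b|k|-b|n|};\qquad\text{hence}\qquad
\|\cG h\|_b\le\sup_kK_ke^{b|k|}\|h_k\| .
\end{equation}
Suppose the last supremum is finite. Then the solutions $x\in\cX_b$ of
$x_{n+1}=A_nx_n+h_n$ are exactly the sequences $Lv+\cG h$ with
$v\in E^\bullet_\omega$, and $v=\pi x_0$.
\end{lemma}

\begin{proof}
Only rates $\pm b$ outside $\Lambda$ occur in $\cG$. Let $K'$ and $\delta$ be
valid in Lemma~\ref{dich} for these rates, and put $j=k+1$. If $j\ge1$, then
$n\ge0$ or $b<0$, so $-b(n-j)\le b|j|-b|n|$. If $j\le0$, then $n\le0$ or $b<0$,
so $b(n-j)\le b|j|-b|n|$. In both situations
$\|\cG_{nk}\|\le K'_je^{b|j|-b|n|-\delta|n-j|}$. This gives \eqref{kernel} with
$p_j$ proportional to $e^{-\delta|j|}$ and $K=C(K'+K'\circ\theta)$.

Next, $(Lv)_n$ equals $G^{-b}_0(n)v$ for $n>0$ and $-G^b_0(n)v$ for $n<0$. In
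the three cases $\pi$ equals $Q^{-b}$, $\Id-Q^b$ and $Q^{-b}-Q^b$. The bounds
on $L$ and $\pi$ follow.

By the first identity in \eqref{green}, $\cG h$ solves the equation. The range
of $\cG_{0k}$ lies in $H^{-b}$ for $k\ge0$ and in $F^b$ for $k<0$, so
$\pi(\cG h)_0=0$. Finally, let $x\in\cX_b$ solve the equation with $h=0$. If
$I$ is unbounded above, then $x_0\in F^{-b}$. If $I$ is unbounded below, then
$x_n\in H^b_n$ for $n\le0$ by Lemma~\ref{dich}. In each case this says that
$x_0\in E^\bullet_\omega$ and $x=Lx_0$.
\end{proof}

We now cut off the nonlinearity. With $K$ from Lemma~\ref{lin}, set
\[
r=(4KM)^{-1/\nu}<1/M,\qquad
\bar g(x)=g\bigl(x\min\{1,r/\|x\|\}\bigr),\qquad \bar f=A+\bar g .
\]
The radius $r$ is tempered, and $\bar f=f$ on $\{\|x\|\le r\}$. By \eqref{g},
$\|Dg\|\le1/(4K)$ on this ball. The radial retraction is $2$-Lipschitz, so
$\bar g$ is Lipschitz on $E$ with constant $1/(2K)$. An \emph{orbit} of $f$ is
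a sequence $(x_n)_{n\in I}$ with $x_{n+1}=f_n(x_n)$, and likewise for $\bar f$.

\begin{proposition}\label{contr}
For each $v\in E^\bullet_\omega$ there is exactly one orbit $x(v)\in\cX_b$ of
$\bar f$ with $\pi x(v)_0=v$. It satisfies $x(0)=0$ and
\[
\|x(v)-x(v')\|_b\le2K\|v-v'\|,\qquad x(v)_0=v+o(\|v\|)\quad\text{as }v\to0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lin}, such orbits are the solutions in $\cX_b$ of
\begin{equation}\label{LP}
x=Lv+\cT x,\qquad \cT x=\cG\bigl((\bar g_k(x_k))_k\bigr).
\end{equation}
By \eqref{kernel}, $\cT$ is a $\frac12$-contraction with $\cT0=0$. This proves
everything but the expansion. In
$x(v)_0-v=\sum_k\cG_{0k}\bar g_k(x(v)_k)$, the $k$th term is at most
$p_{-k}K\|v\|$, and it is $O(\|v\|^{1+\nu})$ for fixed $k$. Dominated
convergence shows that the sum is $o(\|v\|)$.
\end{proof}

For decaying orbits the cut-off can be removed. In the cases $s$ and $u$, put
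\[
\rho_b=\inf_{k\in\Z}e^{b|k|}r_k=1/(1/r)^{[b]}\le1,
\]
which is tempered. If $\|x\|_b<\rho_b$, then $\|x_k\|<r_k$ for all $k$. So $f$
and $\bar f$ have the same orbits in this ball. Let $\cO_b(\omega)$ be the set
of these orbits, and let $W_b(\omega)=\{x_0:x\in\cO_b(\omega)\}$.

\begin{proposition}\label{su}
In the cases $s$ and $u$ the following holds.
\begin{enumerate}
\item[(a)] $W_b(\omega)$ is a $C^1$ graph over an open subset of
$E^\bullet_\omega$ containing $\{\|v\|<\rho_b/(2K)\}$. It is tangent to
$E^\bullet_\omega$ at $0$. An orbit $x\in\cO_b(\omega)$ is determined by $x_0$.
\item[(b)] If $x\in\cO_b(\omega)$ and $n\in I$, then
$(x_{n+k})_{k\in I}\in\cO_b(\theta^n\omega)$.
\item[(c)] For every admissible $b'$ there is a tempered $K_{b,b'}$ such that
\[
\|x-x'\|_{b'}\le K_{b,b'}\|x_0-x'_0\|\qquad\text{for }x,x'\in\cO_b(\omega).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
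(a) The set $V=\{v:\|x(v)\|_b<\rho_b\}$ is open and contains the stated ball,
and $\cO_b(\omega)=x(V)$. Since $K_kM_ke^{-\nu b|k|}\le\rho_b^{-\nu}$,
\eqref{g} and \eqref{kernel} show that $\cT$ is $C^1$ on $\{\|x\|_b<\rho_b\}$.
Its derivative $y\mapsto\cG((Dg_k(x_k)y_k)_k)$ has norm at most $\frac14$ and
$\nu$-H\"older seminorm at most $\rho_b^{-\nu}$. The implicit function theorem
applied to \eqref{LP} shows that $v\mapsto x(v)$ is $C^1$ on $V$. Since
$\pi x(v)_0=v$ and $x(v)_0=v+o(\|v\|)$, the claims follow.

(b) The shifted orbit has norm less than $e^{-b|n|}\rho_b(\omega)$. By
\eqref{env}, this is at most $\rho_b(\theta^n\omega)$.

(c) For $b'\le b$ take $K_{b,b'}=2K^2$, by Proposition~\ref{contr}. To reach
larger rates, put $y=x-x'$ and $h_k=g_k(x_k)-g_k(x'_k)$. Then
\[
y=L\pi y_0+\cG h,\qquad \|h_k\|\le M_ke^{-\nu b|k|}\|y_k\| .
\]
Let $b_1<b_2\le b_1+\nu b/2$ be admissible, and let $\tilde K$ be the variable
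of Lemma~\ref{lin} for $b_2$. Then \eqref{kernel} gives
\[
\|y\|_{b_2}\le\tilde K^2\|y_0\|+(\tilde KM)^{[\nu b/2]}\,\|y\|_{b_1}.
\]
Finitely many applications lead from $b$ to $b'$.
\end{proof}

We can now state the three theorems. A \emph{history} of $u\in E$ at $\omega$
is a sequence $(u_{-n})_{n\ge0}$ with $u_0=u$ and
$\varphi^{t_0}_{\theta^{-n}\omega}(u_{-n})=u_{-n+1}$ for $n\ge1$. Set
\begin{align*}
\cW^s_\upsilon(\omega,\rho)&=\Bigl\{u:\ \sup_{n\ge0}e^{nt_0\upsilon}
\|\varphi^{nt_0}_\omega(u)-Y_{\theta^n\omega}\|<\rho\Bigr\},\\
\cW^u_\upsilon(\omega,\rho)&=\Bigl\{u:\ \sup_{n\ge0}e^{nt_0\upsilon}
\|u_{-n}-Y_{\theta^{-n}\omega}\|<\rho\ \text{ for some history of }u\Bigr\}.
\end{align*}

\begin{theorem}[Local stable manifolds]\label{stable}
There are embedded $C^1$ submanifolds $S_\loc(\omega)\subset E$ containing
$Y_\omega$ with the following properties.
\begin{enumerate}
\item For every $0<\upsilon<-\lambda^-$ there are tempered
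$\rho^\upsilon_1,\rho^\upsilon_2$ with
\[
\cW^s_\upsilon(\omega,\rho^\upsilon_1(\omega))\subset S_\loc(\omega)\subset
\cW^s_\upsilon(\omega,\rho^\upsilon_2(\omega)).
\]
\item $T_{Y_\omega}S_\loc(\omega)=E^s_\omega$.
\item $\varphi^{nt_0}_\omega(S_\loc(\omega))\subset S_\loc(\theta^n\omega)$ for
all $n\ge0$.
\item With the supremum taken over distinct $u,\tilde u\in S_\loc(\omega)$,
\[
\limsup_{n\to\infty}\frac1n\log\sup
\frac{\|\varphi^{nt_0}_\omega(u)-\varphi^{nt_0}_\omega(\tilde u)\|}
{\|u-\tilde u\|}\le t_0\lambda^- .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Local unstable manifolds]\label{unstable}
Suppose that some exponent is positive. There are embedded $C^1$ submanifolds
$U_\loc(\omega)\subset E$ containing $Y_\omega$, and a distinguished history
$(u_{-n})$ for each $u\in U_\loc(\omega)$, with the following properties.
\begin{enumerate}
\item For every $0<\upsilon<\lambda^+$ there are tempered
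$\rho^\upsilon_1,\rho^\upsilon_2$ with
\[
\cW^u_\upsilon(\omega,\rho^\upsilon_1(\omega))\subset U_\loc(\omega)\subset
\cW^u_\upsilon(\omega,\rho^\upsilon_2(\omega)).
\]
\item $T_{Y_\omega}U_\loc(\omega)=E^u_\omega$.
\item $u_{-n}\in U_\loc(\theta^{-n}\omega)$ for all $n\ge0$. In particular,
$U_\loc(\omega)\subset
\varphi^{nt_0}_{\theta^{-n}\omega}(U_\loc(\theta^{-n}\omega))$.
\item The distinguished history of $Y_\omega$ is $(Y_{\theta^{-n}\omega})$.
With the supremum taken over distinct $u,\tilde u\in U_\loc(\omega)$,
\[
\limsup_{n\to\infty}\frac1n\log\sup
\frac{\|u_{-n}-\tilde u_{-n}\|}{\|u-\tilde u\|}\le-t_0\lambda^+ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{stable} and~\ref{unstable}]
In case $s$ or $u$, fix one admissible $b$ and take the manifold to be
$Y_\omega+W_b(\omega)$. In case $u$, the distinguished history of
$Y_\omega+x_0$ is $(Y_{\theta^{-n}\omega}+x_{-n})$, where $x\in\cO_b(\omega)$.
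Proposition~\ref{su}(a) gives the manifold property and (2), and part (b) gives
(3). Part (c) gives (4), on letting $b'$ increase through the admissible
rationals.

The sets $\cW_\upsilon$ decrease in $\upsilon$, so it suffices to prove (1) for
rational $\upsilon$. Put
\[
\rho^\upsilon_1=\min\{\rho_\upsilon,\rho_b/K_{\upsilon,b}\},\qquad
\rho^\upsilon_2=K_{b,\upsilon}\rho_b ,
\]
and use (c) with $x'=0$. An orbit of $f$ with $\|x\|_\upsilon<\rho^\upsilon_1$
lies in $\cO_\upsilon$. Hence $\|x\|_b\le K_{\upsilon,b}\|x_0\|<\rho_b$, and
$x\in\cO_b$. Conversely, if $x\in\cO_b$, then
$\|x\|_\upsilon\le K_{b,\upsilon}\|x_0\|<\rho^\upsilon_2$.
\end{proof}

\begin{remark}
In \cite{GV26} the manifolds form nested families $S^\upsilon_\loc$ and
$U^\upsilon_\loc$, and the invariance relations hold after a random number
$N(\omega)$ of steps. All those assertions follow by taking
$S^\upsilon_\loc=S_\loc$ and $U^\upsilon_\loc=U_\loc$ for every $\upsilon$, and
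$N=0$. The rates of convergence to $Y$ are the case $\tilde u=Y_\omega$ of (4).
\end{remark}

\begin{theorem}[Local center manifolds]\label{center}
Suppose that zero is an exponent, and let
$0<\upsilon<\min\{\lambda^+,-\lambda^-\}$. There are a tempered radius $r$ and
a measurable cocycle $(\bar\varphi^{nt_0}_\omega)_{n\ge0}$ of continuous maps
of $E$ such that
$\bar\varphi^{t_0}_\omega(u)=\varphi^{t_0}_\omega(u)$ whenever
$\|u-Y_\omega\|\le r(\omega)$. There are also sets
$\mathcal M^c_\omega\subset E$ with the following properties.
\begin{enumerate}
\item There is a bi-Lipschitz homeomorphism
$\Phi_\omega:E^c_\omega\to\mathcal M^c_\omega$ with
$\Phi_\omega(v)=Y_\omega+v+o(\|v\|)$ as $v\to0$. In particular,
$\mathcal M^c_\omega$ is a topological manifold modelled on $E^c_\omega$.
\item $\bar\varphi^{nt_0}_\omega(\mathcal M^c_\omega)
=\mathcal M^c_{\theta^n\omega}$ for all $n\ge0$.
\item A point $u$ belongs to $\mathcal M^c_\omega$ if and only if there is a
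sequence $(u_n)_{n\in\Z}$ with $u_0=u$,
$u_{n+1}=\bar\varphi^{t_0}_{\theta^n\omega}(u_n)$ and
\[
\sup_{n\in\Z}e^{-\upsilon t_0|n|}\|u_n-Y_{\theta^n\omega}\|<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Use case $c$ with $b=-\upsilon$. Let $\bar\varphi$ be generated by
$u\mapsto Y_{\theta\omega}+\bar f_\omega(u-Y_\omega)$. Put
$\Phi_\omega(v)=Y_\omega+x(v)_0$ and
$\mathcal M^c_\omega=\Phi_\omega(E^c_\omega)$. The inverse of $\Phi_\omega$ is
$u\mapsto\pi(u-Y_\omega)$, so Proposition~\ref{contr} gives (1) and (3). Since
$\cX_b$ is invariant under shifts in both directions, (3) implies (2).
\end{proof}

\subsection{Stability}
The stability results of \cite{GV26} follow from the same estimates.

\begin{theorem}\label{stab}
If all exponents are negative, then there is a tempered $\rho$ such that, with
the supremum taken over distinct $u,\tilde u$ in the open ball of radius
$\rho(\omega)$ around $Y_\omega$,
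\[
\limsup_{t\to\infty}\frac1t\log\sup
\frac{\|\varphi^t_\omega(u)-\varphi^t_\omega(\tilde u)\|}{\|u-\tilde u\|}
\le\lambda^- .
\]
If $\Sigma(0)=0$ and $\mu<0$, this applies to $Y=0$ for the equation with
coefficient $\epsilon\Sigma$, for all small $\epsilon>0$.
\end{theorem}

\begin{proof}
Here $E^s=E$, so $W_b$ contains the ball of radius $\rho=\rho_b/(2K)$.
Theorem~\ref{stable}(4) gives the bound at integer times. Since
$\|x_n\|<r_n<1/M_n$ along the orbits, the intermediate times cost only the
tempered factor $M_n$.

For the second claim, one $M$ serves for all $\epsilon\in[0,1]$. For $u=0$ the
fixed point in Lemma~\ref{short} is $\cU=0$, and $D\cN(0)$ is affine in
$\epsilon$. By \eqref{deriv} and the chain rule, $A_\omega$ converges in
operator norm to $e^{\Delta+\mu}$ as $\epsilon\to0$. Since
$\log\|A\|\le\log M$, Fatou's lemma gives
$\limsup_{\epsilon\to0}\E\log\|A\|\le\mu<0$. By Birkhoff's theorem, every
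exponent is at most $\E\log\|A\|$.
\end{proof}

\appendix
\section{Convergence of the Gaussian model}\label{app}

Put $\kappa_0=\frac d2-\beta\in(0,\kappa)$ and $\sigma=(\kappa-\kappa_0)/2$.
For $\tau\in\{\Xi,X_i\Xi,\Xi\cI(\Xi)\}$ let
$J_\epsilon=\langle\Pi^\epsilon_0\tau,\phi^\lambda\rangle$, where
$\Pi^\epsilon$ belongs to $Z^\epsilon$ and $\phi^\lambda=\phi^\lambda_0$. These
variables lie in the Wiener chaoses of order at most two, and the models are
stationary. By \cite[Theorem~10.7]{Hai14}, $Z^\epsilon$ converges in every
$L^p$, in each local model seminorm, to a model with all moments, provided that
there are random variables $J_0$ with
\begin{equation}\label{crit}
\|J_0\|_{L^2}+\epsilon^{-\sigma}\|J_\epsilon-J_0\|_{L^2}
\lesssim\lambda^{|\tau|+\sigma}
\end{equation}
uniformly in $\epsilon,\lambda\le1$ and $\phi$. We check this.

For $p=(p_0,k)\in\R\times\Z^d$ let $\jp=1+|p_0|^{1/2}+|k|$. Then
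$\|f\|_q^2:=\E\,\xi(f)^2=\int|\hat f|^2\,d\mathfrak q$, where $\mathfrak q$ is
a constant multiple of $q_k\,dp_0$. For $R\ge1$ we have
$\mathfrak q\{\jp\le R\}\lesssim R^{2+2\kappa_0}$. If $f$ is supported in a
parabolic ball of radius $2\lambda$, then
\begin{equation}\label{sup}
\|f\|_q\lesssim\lambda^{d+1-\kappa_0}\|f\|_\infty .
\end{equation}
Indeed, at each time, the Fourier coefficients with $|k|\le1/\lambda$ are
$O(\lambda^d\|f\|_\infty)$. For the others use
$q_k\lesssim\lambda^{d-2\kappa_0}$ and Parseval's identity.

For $\tau=\Xi$ and $\tau=X_i\Xi$ we have $J_\epsilon=\xi(\chi^\epsilon*f)$,
with $f=\phi^\lambda$ and $f=x_i\phi^\lambda$ respectively. Put $J_0=\xi(f)$.
By \eqref{sup},
\[
\|f\|_q\lesssim\lambda^{|\tau|+2\sigma},\qquad
\|\chi^\epsilon*f-f\|_q\lesssim(1\wedge\epsilon/\lambda)\,
\lambda^{|\tau|+2\sigma}.
\]
For the second bound, apply \eqref{sup} to the difference if
$\epsilon\le\lambda$, and use $|\widehat{\chi^\epsilon}|\le1$ otherwise. This
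gives \eqref{crit}.

For $\tau=\Xi\cI(\Xi)$, Wick's formula shows that $J_\epsilon$ is the sum of
the constant $-\int\hat{\mathsf K}\,|\widehat{\chi^\epsilon}|^2\,
\widehat{\phi^\lambda}\,d\mathfrak q$ and a double Wiener integral. The kernel
of the latter has Fourier transform
\[
\overline{\hat{\mathsf K}(p)}\;\widehat{\chi^\epsilon}(p)\,
\widehat{\chi^\epsilon}(p')\,\widehat{f_p}(p'),\qquad
f_p(z)=(e^{-ip\cdot z}-1)\phi^\lambda(z).
\]
Define $J_0$ by replacing $\widehat{\chi^\epsilon}$ with $1$. We have
\[
|\hat{\mathsf K}(p)|\lesssim\jp^{-2},\qquad
|\widehat{\phi^\lambda}(p)|\lesssim(1+\lambda\jp)^{-1},\qquad
|1-\widehat{\chi^\epsilon}(p)|\lesssim1\wedge\epsilon\jp .
\]
The function $f_p$ is bounded by $C\lambda^{-d-2}(1\wedge\lambda\jp)$. Its
Lipschitz constant for the parabolic distance is at most this bound times
$C(\jp+\lambda^{-1})$. So \eqref{sup}, used as before, gives
\[
\|f_p\|_q+\epsilon^{-\sigma}
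\bigl\|\widehat{\chi^\epsilon}(p)\,\chi^\epsilon*f_p-f_p\bigr\|_q
\lesssim(\jp+\lambda^{-1})^\sigma(1\wedge\lambda\jp)\,\lambda^{-1-\kappa_0}.
\]
The square of the left side of \eqref{crit} is therefore at most a constant
times
\[
\Bigl(\int\frac{\jp^{\sigma-2}}{1+\lambda\jp}\,d\mathfrak q\Bigr)^2
+\lambda^{-2-2\kappa_0}\int
\frac{(\jp+\lambda^{-1})^{2\sigma}(1\wedge\lambda\jp)^2}{\jp^4}\,d\mathfrak q
\lesssim\lambda^{-4\kappa_0-2\sigma}.
\]
The last step is a sum over dyadic values of $\jp$, and uses
$0<2\kappa_0+\sigma<1$. Since $-2\kappa_0-\sigma=|\tau|+3\sigma$, this proves
\eqref{crit}.

\end{document}
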